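\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\spnewtheorem{assumption}{Assumption}{\bfseries}{\itshape}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\vinit}{v_{\mathsf{init}}}
\newcommand{\pref}{\mathit{Pref}}
\newcommand{\plan}{\mathit{plan}}
\newcommand{\Work}{\textsf{Work}}
\newcommand{\Call}{\textsf{Call}}
\newcommand{\Exch}{\textsf{Exchange}}

\begin{document}
\title{Decoupled Planning without Scheduler Information, in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Decoupled Planning without Scheduler Information}
\institute{}
\maketitle

\begin{abstract}
In decoupled planning, $N$ agents with private objectives move one token on a graph, and a random scheduler decides who makes each move. Avni, Henzinger, Mallik, Sadhukhan, and Thejaswini gave a convention that almost surely satisfies any compatible collection of parity objectives on a strongly connected graph. Their agents know $N$ and observe who is scheduled, and the convergence time is left open.
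We show that neither piece of information is needed, and that convergence can be fast. Our convention handles parity and Streett objectives with deterministic finite-memory policies that observe only the path. If each agent is scheduled with probability at least $\eps$ at every step, it converges in $O(n^2/\eps)$ expected steps on a graph with $n$ vertices. The agents need no common names for the vertices and may start in arbitrary memory states.
Under the uniform scheduler the bound is $O(Nn^2)$, and we prove that every convention needs $\Omega(Nn^2/\log n)$ steps, even with full scheduling information. For fixed $N$ and no common names, the optimal bound is $\Theta(n^2)$.
Finally, we give one convention for all mutually safety-closed $\omega$-regular objectives on arbitrary graphs, with no agreed bound on memory.
\end{abstract}

\section{Introduction}

A planning problem on a graph often comes with several objectives, all of which one infinite path must satisfy. In the \emph{decoupled} framework of Avni, Henzinger, Mallik, Sadhukhan, and Thejaswini~\cite{AHMST}, each objective $\varphi_i$ belongs to an Agent~$i$, who designs a policy without seeing the other objectives. At every step a scheduler picks an agent, whose policy then extends the path. The agents share only a \emph{convention}: a rule for choosing policies, fixed before the instance is known.

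The main theorem of~\cite{AHMST} is a convention for parity objectives on strongly connected graphs. Every agent guesses a memoryless policy for each of the $N$ agents, and guesses afresh when a scheduled agent contradicts it. The agents must therefore know $N$ and see who is scheduled. That paper describes this information as required for parity objectives, although it explicitly does not prove lower bounds for conventions. It also expects its convergence time to be exponential, and leaves faster convergence as an open problem. The following example suggests that the path itself can carry the necessary information.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,
  v/.style={circle,draw,minimum size=6mm,inner sep=0pt}]
\node[v] (h) at (0,0) {$h$};
\node[v] (a) at (1.6,0.8) {$1$};
\node[v] (b) at (1.6,0) {$2$};
\node[v] (c) at (1.6,-0.8) {$3$};
\node[v] (u) at (3.2,0) {};
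\node (d) at (4.4,0) {$\cdots$};
\node[v] (w) at (5.6,0) {};
\foreach \p in {a,b,c}{\draw[->] (h)--(\p); \draw[->] (\p)--(u);}
\draw[->] (u)--(d); \draw[->] (d)--(w);
\draw[->,rounded corners] (w)--(5.6,-1.4)--(0,-1.4)--(h);
\end{tikzpicture}
\caption{A \emph{flower} with hub $h$, three petals, and a long handle.}\label{fig:flower}
\end{figure}

\begin{example}\label{ex:flower}
In Fig.~\ref{fig:flower}, Agent~1 wants petal~1 to be visited finitely often. Agent~2 allows infinitely many visits to petal~2 only if petal~1 is visited infinitely often too. Both are parity objectives. Suppose that, by default, the agents visit the petals in rotation. When petal~1 is due, Agent~1 proposes another petal. Sooner or later it is scheduled at such a moment. Everyone sees that the path has left the default and drops petal~1, without learning who was responsible. Now Agent~2 objects to petal~2, which is dropped in the same way, and the path settles on petal~3. \qed
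\end{example}

This scheme has two defects. It is slow: with $\Theta(n)$ petals and a handle of length $\Theta(n)$, it can take $\Theta(n^3)$ steps. It also assumes that the agents start together and order the petals alike, which the convention of~\cite{AHMST} does not.

\begin{center}
\emph{We ask how fast agents who observe only the path can agree,\\ when they share neither a starting state nor names for the vertices.}
\end{center}

Our main result (Thm.~\ref{thm:main}) is that $O(n^2/\eps)$ expected steps suffice for parity objectives, and more generally for Streett objectives. Here $\eps$ is a lower bound on each agent's probability of being scheduled, and the agents do not know it. The proof has two parts. In Sect.~\ref{sec:polls} we show how synchronised agents can name an unwanted vertex in $O(n/\eps)$ steps, whatever the shape of the graph. In Sect.~\ref{sec:parity} we show how the agents can synchronise through the path within the same overall bound.

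In Sect.~\ref{sec:lower} we prove that the bound is optimal up to a factor of $\log n$, already for co-B\"uchi objectives and against agents with full scheduling information. It is optimal up to a constant for a fixed number of agents without common names. For Muller objectives, exponential time is necessary and sufficient. In Sect.~\ref{sec:regular} we treat all $\omega$-regular objectives. An extension beyond parity is outlined in~\cite{AHMST}, but it needs a commonly known bound on memory; ours does not.

\paragraph{Design choices.}
\emph{(i)~No scheduling information.} Our policies are functions of the path, which is the weakest of the three policy types of~\cite{AHMST}. There it is used only for B\"uchi objectives.
\emph{(ii)~No common names.} The convention of Thm.~\ref{thm:main} is invariant under renaming vertices, so no joint plan is hidden in an agreed ordering.
\emph{(iii)~No common start.} Thm.~\ref{thm:main} holds from arbitrary memory states. Agents can thus join, leave, or change their objectives during a run, and the time bound applies from the last change.

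\subsection*{Related Work}
The model, the notion of a convention, and the treatment of safety by shields are from~\cite{AHMST}, which is the closest work. We know of no later improvement of its conventions. Its impossibility theorems concern the composition of arbitrary policies and are consistent with our results. Other modular approaches include strategy templates~\cite{ANS} and auction-based scheduling~\cite{AMS}, recently extended to many players~\cite{AM}. They exchange templates or bids outside the path.

Conventions resemble uncoupled dynamics in games~\cite{HMC}. Bounding convergence time from below by communication complexity is a method of Conitzer and Sandholm~\cite{CS} and of Hart and Mansour~\cite{HM}. Crawford and Haller~\cite{CH} use the history of play as a substitute for common names, and Dieudonn\'e et al.~\cite{DDPS} encode messages in the movements of robots. Our agents share a single token, and none of them can count on making any particular move.

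Our deletion of vertices follows the emptiness test of Emerson and Lei~\cite{EL}, and Lem.~\ref{lem:tree} uses heavy paths~\cite{ST}. Self-stabilisation is due to Dijkstra~\cite{Dij}, and adding it to a protocol by a general transformation goes back to Katz and Perry~\cite{KP}. The first convention of Sect.~\ref{sec:regular} adapts Gold's identification by enumeration~\cite{Gold}, which also underlies goal-oriented communication~\cite{GJS}.

\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$. Logarithms are binary.

\medskip\noindent\textit{Graphs and paths.}
A graph $\G=(V,E,\vinit)$ is finite and directed, and every vertex has a successor. We put $n=|V|$. A \emph{path} is a walk $v_0v_1\dots$ with $v_0=\vinit$. It is at $v_t$ at \emph{time} $t$, and \emph{step} $t$ is the move from $v_{t-1}$ to $v_t$. A vertex is \emph{branching} if it has at least two successors in $\G$. A set $C\subseteq V$ is \emph{recurrent} if the induced subgraph $\G[C]$ is strongly connected and has an edge. The vertices that an infinite walk visits infinitely often form a recurrent set.

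\medskip\noindent\textit{Objectives.}
An objective $\varphi$ is a set of infinite paths, and $\pref(\varphi)$ is the set of their finite prefixes. It is a \emph{liveness} objective if $\pref(\varphi)$ contains all finite paths. A \emph{Muller} objective declares each recurrent set \emph{good} or \emph{bad}, and contains the paths whose set of infinitely visited vertices is good. We use three special cases.
\begin{description}
\item[Streett.] Given pairs $(R_j,S_j)$ of vertex sets, $C$ is good if it meets $S_j$ for every $j$ such that it meets $R_j$. A recurrent union of good sets is therefore good.
\item[Parity.] Given $\kappa\colon V\to\mathbb N$, the set $C$ is good if $\max\kappa(C)$ is even. This is the Streett objective with pairs $(\{\kappa=j\},\{\kappa>j\})$ for odd $j$.
\item[Co-B\"uchi.] The set $C$ is good if it avoids a given set of vertices. This is a parity objective with colours $0$ and $1$.
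\end{description}

\section{The Decoupled Planning Framework}

We recall the model of~\cite{AHMST} and add measures of convergence.

\begin{definition}[Schedulers and policies]
A \emph{scheduler} maps each finite sequence over $[N]$ to a distribution over $[N]$. For $\eps>0$, it is \emph{$\eps$-fair} if all these distributions give each agent probability at least $\eps$. It is \emph{fair} if it is $\eps$-fair for some $\eps$, and \emph{uniform} if all probabilities are $1/N$.
A \emph{path-aware} policy maps a finite path to a distribution over the successors of its last vertex. A \emph{full history-aware} policy also sees its own past proposals and which agent was scheduled at each past step.
\end{definition}

In the \emph{composition} of $N$ policies and a scheduler, at each step every agent proposes a successor, the scheduler draws an agent, and that agent's proposal is appended to the path.

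\begin{definition}[Conventions]
A \emph{convention} assigns a nonempty set of policies to a graph, an objective, a scheduler, and an agent's index. It is
\begin{itemize}
\item \emph{sound} for a family of objectives if, for every strongly connected graph, every fair scheduler, and all $\varphi_1,\dots,\varphi_N$ in the family with $\bigcap_i\varphi_i\ne\emptyset$, every choice of assigned policies satisfies $\bigcap_i\varphi_i$ almost surely;
\item \emph{oblivious} if the set depends only on the graph and the objective;
\item \emph{invariant} if renaming the vertices in the graph and the objective renames the set of policies accordingly;
\item \emph{self-stabilising} if the set consists of the policies obtained by starting one finite-state machine, independent of $\vinit$, in each of its memory states.
\end{itemize}
\end{definition}

\begin{definition}[Convergence]
The \emph{settling time} of a run is the least $t$ such that $v_tv_{t+1}\dots$ is periodic and all agents make the same proposals from time $t$ on. The \emph{transient time} is the least $t$ such that every vertex of $v_tv_{t+1}\dots$ is visited infinitely often.
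\end{definition}

The transient time is at most the settling time. We prove upper bounds for the settling time and lower bounds for the transient time.

\section{Negotiating through the Path via \emph{Polls}}\label{sec:polls}

In this section and the next, $\G$ is strongly connected. We also assume that it is not a simple cycle, since otherwise it has only one infinite path. Then every cycle contains a branching vertex, and every walk reaches a branching vertex within $n-1$ steps.

For now, the agents share a linear order $\prec$ on $V$ and the state of an automaton that reads the path. Every unspecified choice, such as that of a shortest walk, is made lexicographically according to $\prec$.

\begin{definition}[Polls]
A \emph{poll} has a finite set of states. Each state $q$ has a \emph{location} in $V$ and a \emph{default} successor of that location. For every successor $u$ of the location, there is a next state $\delta(q,u)$ located at $u$. For each objective $\varphi$, the poll also specifies a successor called the \emph{reply} of $\varphi$ at $q$.
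\end{definition}

In a \emph{run} of a poll, the token follows the reply of the scheduled agent and the state follows $\delta$. Of the scheduling we assume only that, conditioned on the entire past, each agent has probability at least $\eps$. A move other than the default is a \emph{deviation}. The \emph{silent run} from $q$ takes only defaults, and its locations form the \emph{silent walk}. A state is \emph{quiet for $\varphi$} if all replies of $\varphi$ along its silent run are defaults. It is \emph{quiet} if it is quiet for each of $\varphi_1,\dots,\varphi_N$.

A family of polls, one for each ordered graph $(V,E,\prec)$, is \emph{admissible} if there is an integer constant $c\ge1$ such that:
\begin{description}
\item[(P1)] the states have distinct binary codes of length $cn$;
\item[(P2)] every silent run visits at most $cn^2$ distinct states;
\item[(P3)] if $q$ is quiet for $\varphi$, then the set of vertices visited infinitely often by the silent walk from $q$ is good for $\varphi$.
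\end{description}

\begin{example}[A poll for Muller objectives]\label{ex:muller}
The state holds a recurrent set $C$ and a position. The default is to walk to $C$ and then repeat a closed walk of length at most $n^2$ that visits exactly $C$. An agent for whom $C$ is bad deviates at every branching vertex, and the others follow the default. A deviation replaces $C$ by the next recurrent set in a cyclic order. This family is admissible. If some set is good for all agents, a quiet state is reached in at most $n2^n/\eps$ expected steps. \qed
\end{example}

\subsection{A poll for Streett objectives}

To do better, we let agents say which vertex they want removed. Fix a recurrent set $C$. An agent \emph{objects} to $x\in C$ if no recurrent subset of $C$ containing $x$ is good for it. Let $k\ge1$ be the number of edges of $\G[C]$ minus $(|C|-1)$. Thus $k=1$ exactly when $\G[C]$ is a simple cycle. Call a vertex of $C$ a \emph{fork} if it has at least two successors in $C$, and let $U\subseteq C$ consist of the successors of forks in $\G[C]$. Summing out-degrees over the forks gives $|U|\le2(k-1)\le k^2$.

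\begin{lemma}\label{lem:object}
If $C$ is good for an agent with a Streett objective, the agent objects to nothing. If $C$ is bad for it, then it objects to every vertex of $C$ when $k=1$, and to some vertex of $U$ when $k\ge2$.
\end{lemma}

We next build a tree of walks with enough leaves to name the elements of $U$. Let $r$ be the least branching vertex in $C$, and take a spanning tree of $\G[C]$ directed away from $r$. Each of the $k$ edges outside it gives a closed walk of length less than $2n$: follow the spanning tree to that edge, take the edge, and return to $r$ by a shortest walk in $\G[C]$. None of these walks is a prefix of another, because each is identified by its first edge outside the spanning tree. Hence the $k^2$ concatenations of two such walks are the leaves of their prefix tree, which we call $\mathcal T$. The children of a node of $\mathcal T$ correspond to distinct moves in $\G$.

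The tree $\mathcal T$ may be very unbalanced. The next lemma finds a descent that offers $d$ different deviations and loses at most a factor $d^3$ of the leaves, whichever of them is taken.

\begin{lemma}\label{lem:tree}
Let $y$ be a node of a finite rooted tree whose subtree has $w\ge4$ leaves. There are an integer $d\ge2$, a descendant $z_0$ of $y$, and distinct nodes $z_1,\dots,z_d$, called \emph{exits}, with the following properties. The exits lie off the tree path from $y$ to $z_0$, and their parents lie on it strictly above $z_0$. The subtree of each of $z_0,\dots,z_d$ has at least $w/d^3$ leaves.
\end{lemma}

We now define the poll. A state consists of a set $X\subseteq V$ that contains a recurrent set, a set $W\subseteq C$, a vertex $x\in C$, and a position in the program below. Here $C$ is the first maximal recurrent subset of $X$, and it determines $k$, $U$, $r$, and $\mathcal T$. Replies are defaults unless stated otherwise.

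An \emph{epoch} sets $W:=U$ and $x:=\min C$, takes a shortest walk in $\G$ to $r$, and then repeats the following \emph{round}.
\begin{enumerate}
\item \emph{Narrowing lap} (omitted if $k=1$). Descend $\mathcal T$ in \emph{stages}, starting at its root. A stage starts at a node $y$ whose subtree has at least four leaves. Take $z_0,\dots,z_d$ from Lem.~\ref{lem:tree}, and split $W$ into parts $W_1,\dots,W_d$ of size at most $\lceil|W|/d\rceil$. The default leads to $z_0$. If the current node is the parent of an exit $z_j$ such that an agent objects to a vertex of $W_j$, that agent replies with the first such exit. Taking exit $z_j$ sets $W:=W_j$, and if this is a singleton, its element is \emph{deleted}. The stage ends at whichever of $z_0,\dots,z_d$ is reached, and the next stage starts there. If fewer than four leaves remain there, the default instead descends to the first of them, and so returns to $r$.
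\item \emph{Roll call.} The default is a shortest nonempty closed walk in $\G[C]$ from $r$ through $x$. An agent who objects to $x$ deviates at the first step, and any deviation at that step \emph{deletes} $x$. If the walk is completed, $x$ advances cyclically through $C$.
\end{enumerate}
Deleting a vertex removes it from $X$ and starts a new epoch at once. If no recurrent subset is left, $X$ is first reset to $V$. To make $\delta$ total, we let every other deviation restart the epoch; no reply is of this kind.

\begin{proposition}\label{prop:poll}
This family of polls is admissible. For Streett objectives with nonempty intersection, a run from any state reaches a quiet state in $O(n^2/\eps)$ expected steps.
\end{proposition}

The idea is that every narrowing lap offers $\Omega(\log k)$ bits, of which at least an $\eps$ fraction is used on average, while naming a vertex of $U$ takes $O(\log k)$ bits. The proofs for this section are in App.~\ref{app:polls}.

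\section{Convention for Decoupling Parity and Streett Objectives}\label{sec:parity}

We now drop the shared order and the shared state. Each agent runs its own copy of an admissible poll. Occasionally, a deviation leads the agents to trace a conspicuous pattern. On seeing it, all agents write their orders and states onto the path and adopt what they read. This synchronises agents who disagreed, and changes nothing if they already agreed. The pattern is long, so it cannot occur often enough to slow the poll by more than a constant factor.

Formally, with $c$ as in (P1) and (P2), put
\[
L=cn^2,\qquad M=(c+5)n^2,\qquad K=L+M+n .
\]
A step is a \emph{signal} if, for some simple cycle $Z$, the preceding $K$ steps use edges of $Z$ and the step itself does not.

An agent stores a \emph{window} of the last $K+1$ steps, an order $\prec$, a state $q$ of the poll for $\prec$, and one of three modes with its working data. It also has a timer that counts the steps since it entered the mode and stops at $K$. All of these are initially arbitrary. Whenever its window shows a signal, the agent starts \Exch{} from the beginning. This takes priority over other changes of mode.

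\begin{description}
\item[\Work.] Propose the reply at $q$. After the token moves to $u$, set $q:=\delta(q,u)$, also if the step is a signal. If the step was a deviation and the timer was at $K$, switch to \Call.
\item[\Call.] If the last $K$ steps use edges of one simple cycle and the current vertex is branching, propose an edge outside that cycle. Otherwise repeat the most recent move from the current vertex in the window. If there is none, propose the least successor.
\item[\Exch.] This mode uses two routines. To \emph{explore}, regard only the current vertex as visited. Until all vertices are visited, propose a step along a shortest walk to the $\prec$-least of the nearest unvisited vertices. The result is the order of first visits. To \emph{write} a bit string using a given order, at successive branching vertices propose the least successor for $0$ and the second least for $1$. The string \emph{read} has $0$ where the token actually took the least successor and $1$ elsewhere. The agent proceeds as follows.
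\begin{enumerate}
\item Explore, obtaining an order $\prec'$.
\item Using $\prec'$, write in $n$ bits the $\prec'$-rank of the $\prec$-least vertex. Take a shortest walk, chosen by $\prec'$, to the vertex whose rank is read.
\item Explore again, obtaining $\prec''$.
\item Using $\prec''$, write the code of $q$.
\item Replace $\prec$ by $\prec''$, and replace $q$ by the state of the poll for $\prec''$ whose code is read. Take a shortest walk to its location and switch to \Work.
\end{enumerate}
A string that is not a valid rank or code stands for the first valid one.
\end{description}
Finally, an agent switches to \Call{} if it is in \Work{} and $q$ is not located at the current vertex. It does the same if it is in \Exch{} and either its data prescribe no legal move or its timer is at least $M$. These rules only serve to discard a corrupt initial memory.

The convention assigns to an objective the policies obtained from all initial memories. It is oblivious and self-stabilising by definition. It is invariant because every tie is broken by an order held in memory, and all initial orders are allowed.

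\begin{proposition}\label{prop:sync}
Fix an admissible family of polls, a graph, and Muller objectives $\varphi_1,\dots,\varphi_N$. Suppose that for every order, runs from every state reach a quiet state in at most $H$ expected steps. Then under every $\eps$-fair scheduler, and from all initial memories, the composition satisfies $\bigcap_i\varphi_i$ almost surely and has expected settling time $O(H+n^2/\eps)$.
\end{proposition}

Together with Prop.~\ref{prop:poll}, this gives our main theorem. Both proofs are in App.~\ref{app:sync}.

\begin{theorem}\label{thm:main}
There is a sound, oblivious, invariant, and self-stabilising convention for Streett objectives, and hence for parity objectives. Its policies are deterministic and path-aware, and use $O(n^2\log n)$ bits of memory and polynomial time per step. On every strongly connected graph with $n$ vertices, for any number of objectives with nonempty intersection and every $\eps$-fair scheduler, the expected settling time is $O(n^2/\eps)$, with an absolute implied constant.

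The same holds for Muller objectives with expected settling time $O(n2^n/\eps)$, without the bound on time per step.
\end{theorem}

\section{Lower Bounds on Convergence}\label{sec:lower}

Under the uniform scheduler, Thm.~\ref{thm:main} gives $O(Nn^2)$ steps for Streett objectives. Scheduling information, randomisation, and unbounded memory can together save at most a logarithmic factor.

\begin{theorem}\label{thm:lower}
Consider the uniform scheduler for $N\ge2$ agents, and a convention whose policies may be randomised and full history-aware. For all sufficiently large $n$, its worst-case expected transient time, over strongly connected graphs with at most $n$ vertices and objectives with nonempty intersection, is
\begin{enumerate}
\item $\Omega(Nn^2/\log n)$ if it is sound for co-B\"uchi objectives;
\item $\Omega(n^2)$ if it is sound for co-B\"uchi objectives and invariant;
\item $\Omega(N2^{n/2})$ if it is sound for Muller objectives.
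\end{enumerate}
The implied constants are absolute.
\end{theorem}

On a flower, two agents must in effect solve set disjointness, and each of them can send only $O(\log n)$ bits per $N$ laps on average. Without common names, they must also visit a constant fraction of the petals. The proof is in App.~\ref{app:lower}.

\begin{corollary}
For fixed $N\ge2$ and the uniform scheduler, the optimal worst-case expected settling time of a sound invariant convention is $\Theta(n^2)$, for each of co-B\"uchi, parity, and Streett objectives.
\end{corollary}

\section{Conventions for Decoupling All $\omega$-Regular Objectives}\label{sec:regular}

Now let $\G$ be any graph and $\Phi$ any countable set of objectives on it, for instance all $\omega$-regular ones. We handle safety by the shields of~\cite{AHMST}, applied to prefixes. A move to $u$ after a path $\rho$ is \emph{allowed} if $\rho u\in\bigcap_i\pref(\varphi_i)$. In a \emph{shielded} composition, the scheduled agent is told the allowed moves and picks one of them. For liveness objectives all moves are allowed, so no shield is needed. We use the mutual safety closure of~\cite{AHMST}, stated for $N$ objectives.

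\begin{assumption}\label{ass:closed}
The set $\varphi=\bigcap_i\varphi_i$ is nonempty, and $\pref(\varphi)=\bigcap_i\pref(\varphi_i)$.
\end{assumption}

Enumerate the finite intersections of members of $\Phi$ as $\psi_0,\psi_1,\dots$, where $\psi_0$ contains all paths. For each finite path $\rho$ and each $j$, fix an infinite extension $\plan(\rho,j)$ of $\rho$ that belongs to $\psi_j$ if $\rho\in\pref(\psi_j)$. For $\omega$-regular objectives we can take a lasso computed from an automaton for $\psi_j$.

\smallskip\noindent\textbf{Veto convention.}
Every agent keeps a counter $j$, initially $0$, and a plan, initially $\plan(\vinit,0)$. Whenever the path $\rho$ leaves the plan, the agent increments $j$ and adopts $\plan(\rho,j)$. If the plan belongs to its objective, the agent follows it when this is allowed. If not, the agent leaves the plan when this is allowed. Any remaining choice goes to the least suitable allowed move in a fixed order.

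A \emph{choice step} is a step with at least two allowed moves. A run is \emph{attentive} if it has finitely many choice steps, or if every agent is scheduled at infinitely many of them.

\begin{theorem}\label{thm:veto}
Let $\varphi_1,\dots,\varphi_N\in\Phi$ satisfy Assumption~\ref{ass:closed}. Under the veto convention, every attentive run of the shielded composition satisfies all objectives. Under a fair scheduler, almost every run is attentive.
\end{theorem}

For liveness objectives on a graph whose vertices are all branching, it thus suffices that every agent is scheduled infinitely often, even by an adversary. For liveness objectives we can also bound the time to agreement by the length of their descriptions.

\smallskip\noindent\textbf{Announcement convention.}
Fix a prefix-free binary code for $\Phi$, such as an encoding of automata. Every agent keeps a list of announced objectives and a string $w$, both initially empty, and a plan, initially $\plan(\vinit,0)$. At the $t$-th step from a branching vertex, let $b=t\bmod2$. An agent proposes to leave the plan exactly when its objective is unannounced and its codeword begins with $wb$. If the path $\rho$ leaves the plan, $b$ is appended to $w$. If this completes a codeword, that objective is announced and $w$ is emptied. After every such departure the plan becomes $\plan(\rho,j)$, for the least $j$ such that $\psi_j$ is the intersection of the announced objectives.

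\begin{theorem}\label{thm:announce}
Let $\varphi_1,\dots,\varphi_N\in\Phi$ be liveness objectives that satisfy Assumption~\ref{ass:closed} and have codewords of total length $s$. Under an $\eps$-fair scheduler, the announcement convention satisfies them almost surely. After at most $2s/\eps$ steps from branching vertices in expectation, all agents make the same proposals forever. On a strongly connected graph, this takes at most $2ns/\eps$ expected steps.
\end{theorem}

Neither Assumption~\ref{ass:closed} nor countability can be dropped.

\begin{proposition}\label{prop:limits}
There is a strongly connected graph on which, under the uniform scheduler for two agents, no convention (even a full history-aware one) almost surely satisfies
\begin{enumerate}
\item all pairs of $\omega$-regular liveness objectives with nonempty intersection, or
\item all pairs of Borel liveness objectives that satisfy Assumption~\ref{ass:closed}.
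\end{enumerate}
\end{proposition}

The proofs for this section are in App.~\ref{app:regular}.

\section{Discussion}

The three levels of scheduling information used in~\cite{AHMST} for B\"uchi, co-B\"uchi, and parity objectives collapse to the lowest one, and convergence takes quadratic time for a fixed scheduler.

Two questions remain. First, for invariant conventions under the uniform scheduler, our bounds $O(Nn^2)$ and $\Omega(n^2+Nn^2/\log n)$ differ by a factor of order $\min\{N,\log n\}$. We have not closed this gap for unbounded $N$, nor the gap of $\log n$ for conventions with common names. Second, unlike the convention of Thm.~\ref{thm:main}, those of Sect.~\ref{sec:regular} use a common enumeration, a common start, and memory with no a priori bound. We do not know how far the first two can be removed for general $\omega$-regular objectives while keeping a polynomial time bound.

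\begin{thebibliography}{99}
\bibitem{ANS} Anand, A., Nayak, S.P., Schmuck, A.-K.: Synthesizing permissive winning strategy templates for parity games. In: CAV (2023)
\bibitem{AHMST} Avni, G., Henzinger, T.A., Mallik, K., Sadhukhan, S., Thejaswini, K.S.: Decoupled planning for multiple omega-regular objectives. In: CAV. LNCS, vol. 16682, pp. 237--257 (2026). arXiv:2605.13185
\bibitem{AMS} Avni, G., Mallik, K., Sadhukhan, S.: Auction-based scheduling. In: TACAS (2024)
\bibitem{AM} Avni, G., Murra, F.: Multi-player discrete-bidding games; determinacy, equilibria, and complexity. arXiv:2607.27456 (2026)
\bibitem{CS} Conitzer, V., Sandholm, T.: Communication complexity as a lower bound for learning in games. In: ICML (2004)
\bibitem{CH} Crawford, V.P., Haller, H.: Learning how to cooperate: optimal play in repeated coordination games. Econometrica \textbf{58}, 571--595 (1990)
\bibitem{DDPS} Dieudonn\'e, Y., Dolev, S., Petit, F., Segal, M.: Deaf, dumb, and chatting robots. arXiv:0902.3549 (2009)
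\bibitem{Dij} Dijkstra, E.W.: Self-stabilizing systems in spite of distributed control. Commun. ACM \textbf{17}, 643--644 (1974)
\bibitem{EL} Emerson, E.A., Lei, C.-L.: Modalities for model checking: branching time logic strikes back. Sci. Comput. Program. \textbf{8}, 275--306 (1987)
\bibitem{FW} Fine, N.J., Wilf, H.S.: Uniqueness theorems for periodic functions. Proc. Amer. Math. Soc. \textbf{16}, 109--114 (1965)
\bibitem{Gold} Gold, E.M.: Language identification in the limit. Inf. Control \textbf{10}, 447--474 (1967)
\bibitem{GJS} Goldreich, O., Juba, B., Sudan, M.: A theory of goal-oriented communication. J. ACM \textbf{59}(2) (2012)
\bibitem{HM} Hart, S., Mansour, Y.: How long to equilibrium? The communication complexity of uncoupled equilibrium procedures. Games Econ. Behav. \textbf{69}, 107--126 (2010)
\bibitem{HMC} Hart, S., Mas-Colell, A.: Stochastic uncoupled dynamics and Nash equilibrium. Games Econ. Behav. \textbf{57}, 286--303 (2006)
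\bibitem{KS} Kalyanasundaram, B., Schnitger, G.: The probabilistic communication complexity of set intersection. SIAM J. Discrete Math. \textbf{5}, 545--557 (1992)
\bibitem{KP} Katz, S., Perry, K.J.: Self-stabilizing extensions for message-passing systems. Distrib. Comput. \textbf{7}, 17--26 (1993)
\bibitem{Raz} Razborov, A.A.: On the distributional complexity of disjointness. Theor. Comput. Sci. \textbf{106}, 385--390 (1992)
\bibitem{ST} Sleator, D.D., Tarjan, R.E.: A data structure for dynamic trees. J. Comput. Syst. Sci. \textbf{26}, 362--391 (1983)
\end{thebibliography}

\appendix

\section{Appendix for Section~\ref{sec:polls}}\label{app:polls}

\subsection{Proof of Lem.~\ref{lem:object}}
If $C$ is good, it is itself a good set containing each of its vertices. If $k=1$, it is its own only recurrent subset, which gives the second claim.

Let $k\ge2$, and suppose that every $x\in U$ lies in a good recurrent set $D_x\subseteq C$. Given $v\in C$, take a nonempty walk in $\G[C]$ from a fork to $v$. Let $x\in U$ be the vertex reached by the last step of this walk that leaves a fork. From $x$ to $v$, the walk leaves only vertices with a single successor in $C$. Every vertex of $D_x$ has a successor in $D_x$, so $v\in D_x$. Hence $C=\bigcup_{x\in U}D_x$, and $C$ is good. \qed

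\subsection{Proof of Lem.~\ref{lem:tree}}
Descend from $y$ to a leaf, always choosing a child whose subtree has the most leaves. The \emph{pieces} are the subtrees that hang off this heavy path, together with its final leaf. They partition the $w$ leaves. List them by the depth of their roots, with the final leaf last. The \emph{size} of a piece is its number of leaves. Each piece except the last has size at most the total size of the later pieces, because these cover the subtree of its heavy sibling.

Consider two pieces of sizes $a$ and $b$, listed in this order. Then $a\le w/2$. If the second piece is the last one, $b=1\le w/4$. Otherwise $b\le(w-a)/2$. In both cases $a+b\le3w/4$.

Let $w_1\ge w_2\ge\cdots$ be the sizes in decreasing order. We have shown that $\sum_{d\ge2}w_{d+1}\ge w/4$. Since $\sum_{d\ge2}d^{-3}<1/4$, some $d\ge2$ satisfies $w_{d+1}\ge w/d^3$. Among the $d+1$ largest pieces, let $z_0$ be the root of the one listed last, and let $z_1,\dots,z_d$ be the other roots. The tree path to $z_0$ follows the heavy path as far as the parent of $z_0$. It therefore contains the parents of all the exits, and no exit. \qed

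\subsection{Proof of Prop.~\ref{prop:poll}}

\paragraph{Admissibility.}
The sets $X$ and $W$ take $2n$ bits. A position is a vertex on the way to $r$, a pair of nodes of $\mathcal T$ (the start of the stage and the current node), or an index in a roll call. There are polynomially many positions, so (P1) holds. A silent run changes neither $X$ nor $W$. A round has at most $6n$ steps, so after $O(n)$ steps the silent run repeats a sequence of $|C|$ rounds. This gives (P2). These rounds visit exactly the vertices of $C$, and call each of them. If a state is quiet for an agent, the agent therefore objects to no vertex. By Lem.~\ref{lem:object}, $C$ is good for it, which is (P3).

If $C$ is good for all agents, every state of the epoch is quiet. We bound the length of the other epochs, and then their number.

\paragraph{The first epoch.}
The run may start in the middle of an epoch, with any $W$. Some agent objects to some vertex, and this vertex is called in any $n$ consecutive rounds. Each such call ends the epoch with conditional probability at least $\eps$. The epoch thus lasts $O(n^2/\eps)$ expected steps.

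\paragraph{Later epochs.}
These start with $W=U$. We claim that, conditioned on the past, each lasts $O(n/\eps)$ expected steps and deletes a vertex to which some agent objects. If $k=1$, this holds because every roll call ends the epoch with probability at least $\eps$.

Let $k\ge2$. The set $W$ always contains a vertex to which some agent objects. This is true initially by Lem.~\ref{lem:object}, and the definition of the replies preserves it. So a vertex deleted in a narrowing lap is objected to, as is one deleted in a roll call.

Every stage ends at an exit with probability at least $\eps$, conditioned on the history at its start. Indeed, some agent replies with an exit somewhere on the default path. The first node where this happens is reached surely, and there that agent is scheduled with probability at least $\eps$.

Let $Y$ be the sum of $\log d$ over all stages of the epoch, and let $A$ be the same sum over the stages that end at an exit. The value $d$ is determined at the start of a stage. Summing over stages, by monotone convergence,
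\begin{equation}\label{eq:rate}
\mathbb E[A]\ge\eps\,\mathbb E[Y].
\end{equation}
An exit divides $|W|-1$ by at least $d$, because $\lceil a/d\rceil-1\le(a-1)/d$ for integers $a\ge1$. After an exit that does not end the epoch, $|W|-1\ge1$. So the product of the values $d$ over all such exits is at most $|U|\le k^2$. An exit that ends the epoch has $d\le k^2$. Hence $A\le4\log k$.

Now let $P$ be the product of the values $d$ over the stages of one completed narrowing lap. The lap starts with $k^2\ge4$ leaves, so $P\ge2$. Its last stage ends with at most three leaves, so $k^2/P^3\le3$ by Lem.~\ref{lem:tree}. Thus $P^5\ge k^2$, and the lap contributes at least $\frac25\log k$ to $Y$. By~\eqref{eq:rate}, the expected number of completed narrowing laps is at most $10/\eps$. The epoch therefore lasts at most $n+6n(10/\eps+1)$ expected steps, as claimed.

\paragraph{The number of epochs.}
Every completed epoch deletes a vertex of $X$. So after at most $n$ epochs, either a quiet state has been reached or $X$ has been reset to $V$. Since the objectives have a common path, some recurrent set $D$ is good for all agents. After a reset, $D\subseteq X$ holds forever. To see this, suppose that $D\subseteq X$ and $x\in C\cap D$. Then $D\subseteq C$ by the maximality of $C$, so nobody objects to $x$, and $x$ is not deleted. Hence there is no second reset, and at most $2n$ epochs are completed in all. The expected time to reach a quiet state is $O(n^2/\eps)+2n\cdot O(n/\eps)$. \qed

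\section{Appendix for Section~\ref{sec:parity}}\label{app:sync}

We use the following consequence of the theorem of Fine and Wilf~\cite{FW}: two infinite sequences with periods $p$ and $p'$ that agree on their first $p+p'$ terms are equal.

\subsection{Proof of Prop.~\ref{prop:sync}}

From time $K+1$ on, all windows show the true path, so all agents recognise the same signals. We consider only steps after this time, and assume nothing about the rest of the memories at this time. We first prove four claims.

\paragraph{Claim 1. Two signals are more than $K-n=L+M$ steps apart.}
Suppose that steps $t<t'$ are signals for cycles $Z$ and $Z'$, and that $t'-t\le K-n$. Then steps $t-n,\dots,t$ use edges of $Z'$. The first $n$ of them traverse all of $Z$, so $Z=Z'$. But step $t$ does not use an edge of $Z$, a contradiction.

\paragraph{Claim 2. If $L+1$ consecutive steps follow a silent walk, the last of them is not a signal.}
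By (P2), the last step starts in the same poll state as one of the previous $L$ steps. It therefore uses the same edge as that step, and $L\le K$.

\paragraph{Claim 3. If each of $K+2n$ consecutive steps is proposed by some agent in \Call, then one of them is a signal.}
Suppose not. Then the first rule of \Call{} never applies during these steps. Within $n$ steps the walk repeats a vertex for the first time, closing a simple cycle $Z$. From then on, the most recent move from the current vertex is always its edge in $Z$, so the walk stays on $Z$. It entered $Z$ within $n-1$ steps. After $K$ steps on $Z$ and at most $n-1$ more, it is at a branching vertex. There the first rule applies, a contradiction.

\medskip
Call an order $x_1\prec\dots\prec x_n$ \emph{greedy} if each $x_{j+1}$ is at minimum distance from $x_j$ among $x_{j+1},\dots,x_n$.

\paragraph{Claim 4. After a signal, all agents enter \Work{} together in fewer than $M$ steps, with the same greedy order and the same poll state. If they had a common greedy order and a common state before, these are unchanged.}
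During an exploration, every agent's proposal lowers the distance to the set of unvisited vertices by one. Whoever is scheduled, the exploration therefore ends within $n^2$ steps, and all agents obtain the same greedy order. Using that order, they read the same strings, at a cost of at most $n$ steps per bit. So they pass through items 1--5 together and end with the same data. This takes at most $(c+3)n^2+2n<M$ steps, and by Claim~1 no signal interrupts it.

Now suppose that they began with a common greedy order $x_1\prec\dots\prec x_n$ and a common state $q$. In item~2 they all write the rank of $x_1$, so the second exploration starts at $x_1$. Assume that it has visited exactly $x_1,\dots,x_j$ and has just reached $x_j$. Then $x_{j+1}$ is both the least unvisited vertex and a nearest one. It remains a nearest one along a shortest walk to it, so it is the next new vertex. By induction $\prec''$ equals $\prec$. In item~4 all agents then write and read the code of $q$.

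\paragraph{Before the first signal.}
As long as there is no signal, no agent enters \Exch{} or leaves \Call. So at time $t_1=(K+1)+M+K$, every agent is either in \Call, or in \Work{} with its timer at $K$. Let $t_2=t_1+3L$, and suppose that there is no signal up to time $t_2$. If all agents are then in \Call, Claim~3 gives a signal within $K+2n$ steps.

Otherwise, consider the agents that are in \Work{} at time $t_2$. None of them has seen a deviation since $t_1$, so their silent walks from time $t_1$ agree for $3L$ steps. By (P2), each of these walks is periodic after $L$ steps, with period at most $L$. By the theorem of Fine and Wilf, they are all the same infinite walk $\xi$. As long as the path follows $\xi$, there is no signal by Claim~2, and no agent changes mode.

Divide the time after $t_2$ into blocks of $K+2n$ steps. Consider a block at whose start the path has not yet left $\xi$. There are two cases.
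\begin{itemize}
\item Every agent is in \Work, in a state that is quiet for its own objective. Then all agents propose $\xi$ forever, and the run has settled. Applying (P3) to each agent's own poll shows that all objectives are satisfied.
\item Some agent is in \Work{} in a state that is not quiet for it, or some agent is in \Call. This agent proposes to leave $\xi$ during the block, unless the path has left $\xi$ earlier. For an agent in \Work{} this follows from (P2), and for an agent in \Call{} from Claims~2 and~3. At the first step at which any agent proposes to leave $\xi$, that agent is scheduled with probability at least $\eps$.
\end{itemize}
So the expected number of blocks of the second kind is at most $1/\eps$. The step that leaves $\xi$ is either a signal or leaves all agents in \Call, and in the latter case Claim~3 applies. Thus, within $O(n^2/\eps)$ expected steps, either the run settles and satisfies all objectives, or a signal occurs.

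\paragraph{After the first signal.}
By Claim~4, the agents enter \Work{} with the same window, order, state, and timer. Updates depend only on the path, so the agents' memories agree from then on. By Claim~4 again, each later phase of \Work{} resumes in the poll state where the previous one stopped. The steps made in \Work{} therefore form one run of the poll. Let $\tau$ be the number of these steps before a quiet state is reached, so that $\mathbb E[\tau]\le H$.

Every phase of \Work{} that ends has at least $L$ steps. If it ends in a switch to \Call, this is because the timer was at $K$. If it ends in a signal, this follows from Claims~1 and~4. By Claims~3 and~4, at most $K+2n+M=O(L)$ steps separate two phases. Hence a quiet state is reached within $O(\tau+n^2)$ steps of the first signal.

From then on, all steps in \Work{} are defaults. By Claim~2, the current phase either lasts forever or ends within $L$ steps. If it ends, the next phase starts $O(n^2)$ steps later in a quiet state. That phase has no signal in its first $L$ steps by Claims~1 and~4, and none later by Claim~2, so it lasts forever. In both cases all agents propose the silent walk of a quiet state forever. By (P2) the run settles within $O(n^2)$ further steps, and by (P3) it satisfies all objectives. \qed

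\subsection{Proof of Thm.~\ref{thm:main}}
Apply Prop.~\ref{prop:sync} to the polls of Prop.~\ref{prop:poll} and of Example~\ref{ex:muller}. The window takes $O(n^2\log n)$ bits, and all other data take $O(n\log n)$ bits. In the Streett poll, $\mathcal T$ has polynomial size, and the proof of Lem.~\ref{lem:tree} is a polynomial-time construction. Deciding whether an agent objects to $x$ is the emptiness problem on $\G[C]$ for its Streett objective with the extra pair $(V,\{x\})$. This takes time polynomial in $n$ and the number of pairs~\cite{EL}. \qed

\section{Appendix for Section~\ref{sec:lower}}\label{app:lower}

We use the lower bound for set disjointness~\cite{KS,Raz}. There is a constant $\gamma>0$ with the following property. If Alice holds $A\subseteq[m]$ and Bob holds $B\subseteq[m]$, every public-coin protocol that decides whether $A\cap B=\emptyset$ with error at most $1/3$ on all inputs exchanges at least $\gamma m$ bits in the worst case.

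\subsection{Proof of Thm.~\ref{thm:lower}}

We use two graphs. In each, the initial vertex is a hub, and every infinite path is a sequence of \emph{laps} of the same length $\lambda$ from the hub to itself. There are $m$ possible laps, which we identify with $[m]$. A lap has $s$ steps from branching vertices, and each of them can be described by $b$ bits. Every nonempty $A\subseteq[m]$ defines an objective $\varphi_A$.
\begin{itemize}
\item The \emph{flower} of Fig.~\ref{fig:flower} has $m$ petals, with $m$ odd and $n/3\le m\le n/2$, and a handle of $n-m-1$ vertices. Here $\lambda=n-m+1$, $s=1$, and $b=\lceil\log m\rceil$. The co-B\"uchi objective $\varphi_A$ says that the petals outside $A$ are visited finitely often.
\item The \emph{ladder} has a hub and $\ell=\lfloor(n-1)/2\rfloor$ layers of two vertices each. It has all edges from the hub to the first layer, from each layer to the next, and from the last layer to the hub. Here $m=2^\ell$, $\lambda=\ell+1$, $s=\ell$, and $b=1$. The good sets of the Muller objective $\varphi_A$ are the vertex sets of the laps in $A$.
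\end{itemize}
Agents 1 and 2 have objectives $\varphi_A$ and $\varphi_B$, and the other agents accept all paths. These objectives have a common path whenever $A\cap B\ne\emptyset$. On a path that satisfies them, every lap that starts at or after the transient time lies in $A\cap B$.

\paragraph{Items 1 and 3.}
For each agent and each of its possible objectives, fix a policy from the convention. Let $T$ be the largest expected transient time over all intersecting pairs $A,B$. We may assume that it is finite. Put $J=\lceil10T/\lambda\rceil+1$.

Alice and Bob decide disjointness as follows. They use two bits to deal with empty inputs. Then they simulate $J$ laps, using public coins for the schedule and for Agents $3,\dots,N$. Alice simulates Agent~1 privately, and Bob simulates Agent~2. When one of these two agents is scheduled at a branching vertex, its owner sends the move. Each party thus knows everything that its policy observes. The expected number of messages is $2Js/N$. If more than $20Js/N$ would be needed, they stop and answer ``disjoint''. Otherwise they use two bits to test whether lap $J$ lies in $A\cap B$, and answer ``intersecting'' exactly if it does.

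The protocol never errs on disjoint sets. On intersecting sets, Markov's inequality bounds by $1/10$ both the probability of stopping early and the probability that the transient time exceeds $10T$. Lap $J$ starts at time at least $10T$, so by soundness the error is at most $1/5$. Hence
\[
\gamma m\le\frac{20Jsb}{N}+4\le\frac{200\,Tsb}{\lambda N}+20sb+4 .
\]
In both graphs $sb=o(m)$, so $T=\Omega(N\lambda m/(sb))$. This is $\Omega(Nn^2/\log n)$ for the flower and $\Omega(N2^{n/2})$ for the ladder.

\paragraph{Item 2.}
Take the flower and write $m=2j-1$. Fix a set $A^*$ of $j$ petals. Fix policies $\pi_1,\pi_2$ that the convention assigns to Agents 1 and 2 for $\varphi_{A^*}$, and fix policies for the other agents. Choose $(g_1,g_2)$ uniformly among the pairs of permutations of the petals for which $A=g_1(A^*)$ and $B=g_2(A^*)$ have exactly one common element, which we call $z$. Agent $i\in\{1,2\}$ uses $\pi_i$ renamed by $g_i$: it applies $g_i^{-1}$ to what it sees and $g_i$ to what it proposes. By invariance, the convention allows this policy.

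Let $t<j$. Condition on the schedule, on all random bits of the policies, and on the first $t$ petals visited, none of which is $z$. Let $i$ be the agent scheduled at the hub in lap $t+1$. If $i\le2$, condition on $g_i$ too. The next petal is now determined. Let $S$ be the set of unvisited petals that Agent $i$ accepts. Then $z\in S$ and $|S|\ge j-t$.

For $y,y'\in S$, replace $g_{i'}$ by $(y\ y')\circ g_{i'}$ for every $i'\in\{1,2\}\setminus\{i\}$. The transposition fixes the visited petals, so the first $t$ laps are unchanged. It also preserves the set of petals that Agent $i$ accepts. This map is therefore a bijection of the conditioned sample space that exchanges the events $z=y$ and $z=y'$. So $z$ is uniform in $S$, and lap $t+1$ visits $z$ with probability at most $1/(j-t)$.

By a union bound, with probability at least $2/3$ none of the first $\lfloor j/4\rfloor$ laps visits $z$. By soundness, almost surely every other petal is visited finitely often. The expected transient time is thus at least $\frac23(\lfloor j/4\rfloor-1)\lambda=\Omega(n^2)$ on average over $(g_1,g_2)$, and hence for some fixed pair. \qed

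\section{Appendix for Section~\ref{sec:regular}}\label{app:regular}

\subsection{Proof of Thm.~\ref{thm:veto}}
By Assumption~\ref{ass:closed} and induction, every prefix of the generated path lies in $\pref(\varphi)$, so an allowed move always exists. All agents hold the same counter and plan. Let $\varphi=\psi_J$. If the counter reaches $J$, the new plan lies in $\varphi$. All its moves are then allowed, and every agent follows it. So the counter never exceeds $J$, and the generated path equals the last plan adopted.

Suppose that there are infinitely many choice steps. Each agent is scheduled at one of them after the last plan is adopted. It could leave the plan there and does not, so the plan lies in its objective. Suppose instead that there are finitely many choice steps. A prefix containing all of them has an extension in $\varphi$. This extension uses only allowed moves, so it is the generated path.

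Finally, whether a step is a choice step is determined by the past. Under an $\eps$-fair scheduler, the probability that $p$ further choice steps occur after a given time and all miss a given agent is at most $(1-\eps)^p$. Hence almost every run is attentive. \qed

\subsection{Proof of Thm.~\ref{thm:announce}}
While some agent's objective is unannounced, $w$ is a proper prefix of the codeword of such an agent. This holds when $w$ is empty, and it is preserved when a bit is appended without completing a codeword. That agent proposes to leave the plan at every second step from a branching vertex. So the expected number of such steps until the next bit is appended is at most $2/\eps$. Only the agents' objectives are announced, each at most once, so at most $s$ bits are ever appended. Agents can disagree only at branching vertices, and only while some objective is unannounced. This gives the bound $2s/\eps$. In a strongly connected graph with a branching vertex, one of any $n$ consecutive steps leaves a branching vertex, which gives the bound $2ns/\eps$.

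By liveness and Assumption~\ref{ass:closed}, every finite path has an extension in $\varphi$. Almost surely, either all objectives are announced or only finitely many steps leave a branching vertex. In the first case the final plan lies in $\varphi$ and everyone follows it. In the second case the path is the only infinite extension of one of its prefixes, so it lies in $\varphi$. \qed

\subsection{Proof of Prop.~\ref{prop:limits}}
Take the graph on $\{a,b\}$ with all four edges.

For item 1, let $\varphi_1$ say that the path eventually stays at $v_1$, the vertex reached by the first step. Agent~1's first proposal is some vertex, say $a$, with probability at least $1/2$. Let $\varphi_2$ say that the path eventually stays at $b$. These are $\omega$-regular liveness objectives with a common path. With probability at least $1/4$ we have $v_1=a$, and then one of them fails.

For item 2, let $\varphi_1$ contain all paths, and fix Agent~1's policy. For $x\in\{a,b\}^\omega$, let $\varphi_2^x$ contain the paths that differ from $x$ in finitely many positions. This is a countable, hence Borel, liveness objective, and Assumption~\ref{ass:closed} holds. For an infinite path $y$, let $p(y)$ be the probability that Agent~1, shown $y$ step by step under a uniform schedule, proposes the next vertex of $y$ whenever it is scheduled. Whatever Agent~2 does, the composition generates $y$ with probability at most $p(y)$.

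Choose $x$ uniformly at random. For a finite path $\rho$, let $y_\rho$ be $x$ with its prefix of the same length replaced by $\rho$. At each step after $\rho$, Agent~1 is scheduled and proposes the wrong vertex with conditional probability $1/4$. Hence $\mathbb E[p(y_\rho)]=0$. There are countably many $\rho$, so for almost every $x$ all the values $p(y_\rho)$ vanish. For such an $x$, the objective $\varphi_2^x$ is satisfied with probability $0$. \qed

\end{document}
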